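\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=RawSienna,citecolor=ForestGreen]{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs,xspace}
\usepackage{enumitem}
\usepackage[labelfont=bf]{caption}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Rcc}{R}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\MI}{I}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\BPP}{\textsf{BPP}}
\newcommand{\PL}{\textsc{PL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
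\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A Szemer\'edi--Trotter Theorem for\\ Constant-Cost Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Alice holds one of $N$ points in the real plane, Bob holds one of $N$ lines, and they want to know whether her point is on his line. We prove that if $c$ bits of randomised communication suffice, then the configuration has $O(N^{4/3-2^{-O(c)}})$ incidences, and that this trade-off is optimal. Hence \emph{no} configuration near the Szemer\'edi--Trotter bound has a constant-cost protocol. The special case of the integer grid is the recent theorem of G\"o\"os, Harms, Richter, and Sofronova, who pointed out that no structural criterion was known to explain it. Our proof supplies such a criterion, valid for all communication problems: on the 1-entries of a sparse constant-cost problem, every random walk mixes slowly.
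\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

How many incidences can $N$ points and $N$ lines in $\R^2$ have, if incidence is cheap to test? Without the proviso, the answer is $\Theta(N^{4/3})$ by the Szemer\'edi--Trotter theorem~\cite{ST83}. To make the proviso precise, give Alice one of the points and Bob one of the lines. The \emph{cost} of the configuration is the public-coin randomised communication complexity of deciding whether the two are incident.

Two recent results pull in opposite directions. G\"o\"os, Harms, Richter, and Sofronova~\cite{GHRS26} studied the integer grid, the standard example with $\Omega(N^{4/3})$ incidences. This is the problem $\PL$ of deciding $y=ax+b$ for $n$-bit integers. Using the circle method and the distribution of primes in progressions, they showed that it costs $\Theta(\log n)=\Theta(\log\log N)$, as conjectured qualitatively in~\cite{CHHS23}. Shortly afterwards, Goh and Hatami~\cite{GH26} found grids of algebraic integers that have polynomial degree and yet \emph{constant} cost. These results suggest that the cost of a configuration depends on its arithmetic. We show that the number of incidences alone already forces a cost, and we determine that cost up to a constant factor.

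\begin{theorem}\label{thm:main}
Let $\Inc_c(N)$ be the largest number of incidences among at most $N$ points and $N$ lines in $\R^2$ forming a configuration of cost at most $c$. For all $N$ and all sufficiently large $c$,
\[
\Omega\big(N^{4/3-2^{-c/30}}\big)\;\leq\;\Inc_c(N)\;\leq\; O\big(N^{4/3-2^{-5c-15}}\big).
\]
The implied constants are absolute, and the upper bound holds for every $c$.
\end{theorem}

So a family of configurations with $N^\alpha$ incidences can have constant cost if and only if $\alpha<4/3$. Moreover, \emph{every} configuration with $\Omega(N^{4/3})$ incidences costs $\Omega(\log\log N)$, which contains the lower bound of~\cite{GHRS26}. Note that the structure of such extremal configurations is a well-known open problem, and they are not known to resemble grids. See Table~\ref{tab} for a summary.

\paragraph{Techniques.}
The communication lower bound uses no number theory. It follows from an inequality about arbitrary boolean matrices, which we state in Section~\ref{sec:criterion}. Informally:
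\begin{center}
\parbox{0.85\textwidth}{\emph{Mixing Bound (Theorem~\ref{thm:mixing}, informal):} Suppose a sparse matrix has a constant-cost protocol. Pick a column and two random 1-entries in it. Then the rows of these entries are far from independent.}
\end{center}
Inside any configuration near the Szemer\'edi--Trotter bound we find a piece in which two random points of a random line \emph{are} nearly independent. Number theory enters only in the matching construction, which uses towers of number fields with many small primes. Section~\ref{sec:overview} gives more detail. The rest of this introduction presents the criterion and its other consequences.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule[.5mm]
\bf Configuration & \bf Incidences & \bf Cost & \bf Reference\\
\midrule
Integer grid & $\Theta(N^{4/3})$ & $\Theta(\log\log N)$ & \cite{CLV19,GHRS26}\\
Algebraic grids & $N^{1+\Omega(1)}$ & $O(1)$ & \cite{GH26}\\
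Every configuration & $\Omega(N^{4/3})$ & $\Omega(\log\log N)$ & Theorem~\ref{thm:main}\\
Every configuration & $N^{4/3-\epsilon}$ & $\Omega(\log(1/\epsilon))$ & Theorem~\ref{thm:main}\\
Some configurations & $N^{4/3-\epsilon}$ & $O(\log(1/\epsilon))$ & Theorem~\ref{thm:main}\\
\bottomrule[.5mm]
\end{tabular}
\caption{Incidences against cost for $N$ points and $N$ lines in $\R^2$. In the last two rows, $\epsilon\geq 1/\log N$ is below a small absolute constant.}
\label{tab}
\end{table}

\subsection{A Structural Criterion}\label{sec:criterion}

Let $f\colon\cX\times\cY\to\{0,1\}$ be any two-party problem, viewed as a finite matrix, and let $\mu$ be any distribution on its 1-entries. We attach two objects to $\mu$.
\begin{itemize}[leftmargin=1.5em]
\item The \emph{walk} starts at $(\bm x_0,\bm y_0)\sim\mu$. It then draws a row $\bm x_1$ from $\mu$ conditioned on the column $\bm y_0$, a column $\bm y_1$ from $\mu$ conditioned on the row $\bm x_1$, and so on.
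\item The \emph{density} $p$ is the probability that $f(\bm x,\bm y)=1$ when $\bm x$ and $\bm y$ are drawn \emph{independently} from the two marginals of $\mu$.
\end{itemize}
If $p$ is small, then $\bm x_0$ and $\bm y_0$ are strongly correlated: their mutual information is at least $\log(1/p)$. Our criterion says that, for a cheap problem, a constant fraction of these $\log(1/p)$ bits survives any constant number of steps. We write $\Rcc(f)$ for randomised complexity, $\disc(f)$ for discrepancy, and $\MI$ for mutual information.

\begin{theorem}[Mixing Bound]\label{thm:mixing}
For every $f$, every distribution $\mu$ on $f^{-1}(1)$ of density $p$, and every $j\geq1$,
\[
\MI(\bm x_0;\bm x_j)\;\geq\;\tfrac12\disc(f)^{4j}\log(1/p)-1 .
\]
Consequently, for $p<1$,
\[
\Rcc(f)\;\geq\;\frac1{4j}\log\frac{\log(1/p)}{\MI(\bm x_0;\bm x_j)+1}-2 .
\]
\end{theorem}

To apply the theorem one needs no distribution on 0-entries and no analysis of rectangles. It is enough to count short walks. Since the bound is on discrepancy, all our lower bounds hold for quantum protocols too~\cite{LS09}.

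\subsection{Consequences for Dense Graphs and Integer Equations}

The K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST54} bounds the number of 1-entries in a matrix that has no all-ones submatrix of a given size. A constant-cost problem always misses this bound by a power of $N$.

\begin{corollary}\label{cor:kst}
Fix $s\geq2$ and $t\geq 1$. An $N\times N$ matrix $f$ with $\Rcc(f)\leq c$ and no $s\times(t+1)$ all-ones submatrix has $O(N^{2-1/s-\Omega(16^{-c})})$ 1-entries. The implied constants depend only on $s$ and $t$.
\end{corollary}

For protocols that use randomness only to test \textsc{Equality}, much more is known: at constant cost, a matrix with no $2\times2$ all-ones submatrix has $O(N)$ 1-entries~\cite{HZ24,BHT25}. See~\cite{AT26} for related bounds on geometric incidences. For general protocols, the examples of~\cite{GH26} rule out such a linear bound.

Longer walks give a dichotomy for integer equations. Fix an integer polynomial $Q(x,a)$, where $x$ and $a$ are tuples of variables. Alice gets $n$-bit integers $(x,y)$, Bob gets $n$-bit integers $(a,b)$, and they must decide whether
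\[
y=Q(x,a)+b .
\]
Call a monomial \emph{mixed} if it contains a variable from $x$ and a variable from $a$. The problem $\PL$ is the case $Q=ax$.

\begin{theorem}\label{thm:poly}
This problem has randomised complexity $\Theta(\log n)$ if $Q$ has a mixed monomial, and $O(1)$ otherwise.
\end{theorem}

\subsection{Motivation from Constant-Cost Communication}

The class $\BPP_0$ consists of the total problems with $\Rcc(f)\leq O(1)$. A main goal of the area is to describe this class structurally; see~\cite{HHH23,HWZ22} and the survey~\cite{HH24}. The standard obstructions to membership are a large copy of \textsc{Greater-Than}, too many distinct submatrices~\cite{HWZ22}, and a pseudorandom submatrix. They are sometimes the whole story: in sign-rank~3, \textsc{Greater-Than} is the only obstruction~\cite{HZ24}. None of them was known to apply to $\PL$. The authors of~\cite{GHRS26} stress this gap, and observe that any characterisation of $\BPP_0$ would have to generalise their tailor-made argument. The Mixing Bound is such a generalisation.

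It is not a full characterisation. For \textsc{Greater-Than}, every $\mu$ has density at least $1/2$, so the criterion says nothing. It also never proves more than $\Omega(\log\log N)$, so it does not address the polynomial lower bound for constant support-rank asked for in~\cite{GHRS26}. Theorem~\ref{thm:main} does suggest a test case for the inverse Szemer\'edi--Trotter problem. If extremal configurations are arithmetic in origin, then hashing modulo small primes ought to work for all of them.

\begin{problem}
Does every configuration with $\Omega(N^{4/3})$ incidences have cost $O(\log\log N)$?
\end{problem}

\section{Proof Overview}\label{sec:overview}

The discrepancy method asks for a distribution on 0-entries that rectangles cannot tell apart from $\mu$. For the integer grid, \cite{GHRS26} construct one by shifting the line by a number divisible by all small primes. The shift is invisible to every cheap test that matters, and the difficulty is to prove that no other test matters.

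We let the tests identify themselves. Given a partition of the rows into cells, draw $(\bm x,\bm y)\sim\mu$ and replace $\bm x$ by a random row of the same cell. If there are far fewer than $1/p$ cells, the result is nearly always a 0-entry. So either we have found a hard pair of distributions, or some rectangle notices the replacement. In the second case we split every cell along that rectangle. This can be repeated about $\log(1/p)$ times. The key point is that each split exposes a fresh piece of mutual information between $\bm x_0$ and $\bm x_j$.

This refinement scheme is in the tradition of weak regularity~\cite{FK99}, its entropy version~\cite{Tao06}, and dense model theorems~\cite{GT08,RTTV08}. What matters here is the choice of potential. The information between $\bm x_0$ and $\bm y_0$ is large and gives no bound, whereas the information between the two \emph{ends of the walk} can be tiny.

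\subsection{Notation}

Logarithms are base~2, random variables are bold, and $\Ent$ is Shannon entropy. Protocols err with probability at most $1/3$, and their output is determined by the transcript. The \emph{discrepancy} of $f$ is
\[
\disc(f)\coloneqq\min_{\cD}\max_{R}\big|\cD(R\cap f^{-1}(1))-\cD(R\cap f^{-1}(0))\big|,
\]
where $\cD$ ranges over distributions on $\cX\times\cY$ and $R$ over rectangles. It cannot decrease when we pass to a submatrix or duplicate columns.

\begin{fact}[\cite{RY20}]\label{fact:disc}
$\disc(f)\geq 2^{-\Rcc(f)}/3$ for all $f$.
\end{fact}

All our upper bounds on mutual information come from the following estimate.

\begin{fact}\label{fact:flat}
Let $\bm x,\bm x'$ take values in a set of size at most $m$, and let $K\geq1$. Suppose an event $G$ has probability at least $1-\delta$ and satisfies $\P[G\wedge(\bm x,\bm x')=(x,x')]\leq K/m^2$ for all $x,x'$. Then
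\[
\MI(\bm x;\bm x')\leq\log K+2\delta\log m+1 .
\]
\end{fact}
\begin{proof}
Put $z\coloneqq\P[G]$. Then $\Ent(\bm x,\bm x')\geq z\Ent(\bm x,\bm x'\mid G)\geq z\log(zm^2/K)\geq 2(1-\delta)\log m-\log K-1$. Now use $\MI(\bm x;\bm x')\leq2\log m-\Ent(\bm x,\bm x')$.
\end{proof}

\subsection{Example: The Integer Grid}

The Mixing Bound reproves the theorem of~\cite{GHRS26} in a few lines. Let $M\coloneqq2^{\lfloor n/2\rfloor}$. Take the $m=2n^2M$ points $[n]\times[2nM]$ and the $nM^2$ lines $y=ax+b$ with $(a,b)\in[M]\times[nM]$. Every line contains exactly $n$ of the points. Let $\mu$ be uniform on the incidences.

Every point has probability at most $1/(n^2M)$, so $p\leq1/(nM)$. Two random points of a random line are distinct with probability $1-1/n$, and then they determine the line. So each pair of distinct points has probability at most $1/(n^3M^2)=4n/m^2$. By Fact~\ref{fact:flat}, the two points have mutual information $O(\log n)$. The Mixing Bound with $j=1$ now gives
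\[
\disc(\PL)\leq O\big((\log n/n)^{1/4}\big),\qquad\text{and hence}\qquad\Rcc(\PL)\geq\Omega(\log n).
\]

\subsection{Technical Lemmas}

The first lemma carries out one split. We represent a partition of the rows by a map $h$.

\begin{lemma}[Refinement Lemma]\label{lem:refine}
Let $f,\mu,p,j$ be as in the Mixing Bound and put $\gamma\coloneqq\disc(f)$. For every $h\colon\cX\to[r]$ with $r\leq\gamma^2/(4p)$ there is an $h'\colon\cX\to[2r]$ such that
\[
\MI\big(h'(\bm x_0);h'(\bm x_j)\big)\;\geq\;\MI\big(h(\bm x_0);h(\bm x_j)\big)+\tfrac12\gamma^{4j}.
\]
\end{lemma}

The second lemma abstracts the grid example: a sparse matrix is hard if its columns come close to forming a design.

\begin{lemma}[Design Lemma]\label{lem:design}
Let $f$ have at most $m$ rows and at most $\Delta$ 1-entries per column. Let $k\geq s\geq2$. Let $\cF$ be a nonempty multiset of $k$-element sets of rows, each contained in the support of some column, such that any $s$ rows lie together in at most $t$ members of $\cF$. Then for every $K\geq t\binom ms\big/\big(|\cF|\binom ks\big)$,
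\[
\disc(f)^4\cdot\log\frac{m}{K\Delta}\;\leq\;2\log K+\frac{4\log m}{k}+4 .
\]
\end{lemma}

We prove the Refinement Lemma in Section~\ref{sec:refine}. The Design Lemma and the lower bounds are proved in Section~\ref{sec:lower}, and the matching construction is in Section~\ref{sec:upper}.

\subsection{Proof of Mixing Bound}

Put $\gamma\coloneqq\disc(f)\in(0,1]$. The function $\gamma^4\log(4/\gamma^2)$ is increasing on $(0,1]$, so it is at most~2. It therefore suffices to show
\begin{equation}\label{eq:goal}
\MI(\bm x_0;\bm x_j)\geq\tfrac12\gamma^{4j}\log\frac{\gamma^2}{4p}.
\end{equation}
This is trivial if $\gamma^2<4p$. Otherwise let $\ell\coloneqq\lfloor\log(\gamma^2/(4p))\rfloor$. Start from a constant map and apply the Refinement Lemma with $r=1,2,4,\ldots,2^\ell$. We obtain a map $h$ with
\[
\MI\big(h(\bm x_0);h(\bm x_j)\big)\geq\tfrac12\gamma^{4j}(\ell+1),
\]
and~\eqref{eq:goal} follows by data processing. The bound on $\Rcc(f)$ then follows from Fact~\ref{fact:disc}.\qed

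\section{Proof of Refinement Lemma}\label{sec:refine}

Let $\pi$ and $\pi'$ be the row and column marginals of $\mu$. Every $\bm x_i$ has law $\pi$. The \emph{cells} are the sets $h^{-1}(i)$, and $C(x)$ denotes the cell containing $x$. We ignore cells of $\pi$-measure zero. The hypothesis gives $p\leq1/4$. So $f$ has both a 0-entry and a 1-entry, and the uniform distribution on these two entries shows $\gamma\leq1/2$.

\subsection{Finding a Test}

Draw $(\bm x,\bm y)\sim\mu$, and then draw $\tilde{\bm x}$ from $\pi$ conditioned on $C(\bm x)$. Let $\nu$ be the law of $(\tilde{\bm x},\bm y)$. We first show that $\nu$ is concentrated on 0-entries:
\begin{equation}\label{eq:nu}
\nu(f^{-1}(1))\leq\gamma .
\end{equation}
Call a cell \emph{small} if its $\pi$-measure is below $2p/\gamma$. The row $\tilde{\bm x}$ lies in a small cell with probability at most $r\cdot2p/\gamma\leq\gamma/2$. If $x$ lies in any other cell $C$, then
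\[
\nu(x,y)=\frac{\pi(x)}{\pi(C)}\,\mu(C\times\{y\})\leq\frac{\gamma}{2p}\,\pi(x)\pi'(y).
\]
By the definition of $p$, the right-hand side sums to $\gamma/2$ over all 1-entries. This proves~\eqref{eq:nu}.

Let $\nu_0$ be $\nu$ conditioned on $f^{-1}(0)$. The definition of discrepancy, applied to $\cD=(\mu+\nu_0)/2$, gives a rectangle $A\times B$ with $|\mu(A\times B)-\nu_0(A\times B)|\geq2\gamma$. By~\eqref{eq:nu}, the total variation distance between $\nu$ and $\nu_0$ is at most $\gamma$. Hence $|\mu(A\times B)-\nu(A\times B)|\geq\gamma$. Define
\[
g(x)\coloneqq 1_A(x)-\pi\big(A\mid C(x)\big)\in[-1,1].
\]
Since $\mu(A\times B)-\nu(A\times B)=\E[g(\bm x)1_B(\bm y)]$, we have
\begin{equation}\label{eq:test}
\big|\E[g(\bm x)1_B(\bm y)]\big|\geq\gamma .
\end{equation}

\subsection{Passing the Test Along the Walk}

Define $W\colon L^2(\pi)\to L^2(\pi')$ by $(W\phi)(y)\coloneqq\E[\phi(\bm x)\mid\bm y=y]$. The step from $\bm x_i$ to $\bm x_{i+1}$ has transition operator $T\coloneqq W^*W$, which is positive semidefinite. By~\eqref{eq:test} and Cauchy--Schwarz,
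\[
\langle g,Tg\rangle=\|Wg\|_2^2\geq\langle Wg,1_B\rangle^2\geq\gamma^2 .
\]
Expand $g$ in an eigenbasis of $T$ and apply Jensen's inequality to $\lambda\mapsto\lambda^j$. As $\|g\|_2\leq1$, this gives
\begin{equation}\label{eq:corr}
\E[g(\bm x_0)g(\bm x_j)]=\langle g,T^jg\rangle\geq\frac{\langle g,Tg\rangle^j}{\|g\|_2^{2j-2}}\geq\gamma^{2j}.
\end{equation}

\subsection{The Information Increment}

Set $h'(x)\coloneqq(h(x),1_A(x))$. For $i\in\{0,j\}$ write $\bm h_i\coloneqq h(\bm x_i)$ and $\bm b_i\coloneqq1_A(\bm x_i)$. Let $P$ be the law of $(\bm h_0,\bm h_j,\bm b_0,\bm b_j)$. Let $P'$ be the law obtained by keeping $(\bm h_0,\bm h_j)$ and redrawing the two bits independently, each from its distribution given its own cell. The relative entropy between them is exactly the increment we want:
\begin{align*}
\mathrm{D}(P\,\|\,P')
&=\Ent(\bm b_0\mid\bm h_0)+\Ent(\bm b_j\mid\bm h_j)-\Ent(\bm b_0,\bm b_j\mid\bm h_0,\bm h_j)\\
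&=\MI(\bm h_0,\bm b_0;\bm h_j,\bm b_j)-\MI(\bm h_0;\bm h_j).
\end{align*}
The product $g(\bm x_0)g(\bm x_j)$ is a function of $(\bm h_0,\bm h_j,\bm b_0,\bm b_j)$ with values in $[-1,1]$. Under $P'$ this function has mean zero, because $g$ has mean zero on every cell. Under $P$ it has mean at least $\gamma^{2j}$, by~\eqref{eq:corr}. So $\|P-P'\|_1\geq\gamma^{2j}$, and Pinsker's inequality gives $\mathrm{D}(P\,\|\,P')\geq\frac12\gamma^{4j}$.\qed

\section{Communication Lower Bounds}\label{sec:lower}

\subsection{Proof of Design Lemma}

Double counting $s$-element sets of rows shows $K\geq1$. By duplicating columns, we may assign to each member of $\cF$ its own column whose support contains it. Let $\mu$ pick a uniformly random member of $\cF$ and a uniformly random row in it.

For $i\in\{1,2\}$, double counting again shows that any $i$ distinct rows lie together in at most $t\binom{m-i}{s-i}\big/\binom{k-i}{s-i}$ members. By the choice of $K$, this is at most
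\[
|\cF|\cdot K\cdot\frac km\quad\text{for }i=1,\qquad\qquad|\cF|\cdot K\cdot\frac{k(k-1)}{m(m-1)}\leq|\cF|\cdot K\cdot\frac{k^2}{m^2}\quad\text{for }i=2 .
\]
The first bound says that every row has probability at most $K/m$, so $p\leq K\Delta/m$. The second says that $(\bm x_0,\bm x_1)$ equals any given pair of distinct rows with probability at most $K/m^2$. Since $\P[\bm x_0=\bm x_1]=1/k$, Fact~\ref{fact:flat} gives
\[
\MI(\bm x_0;\bm x_1)\leq\log K+\tfrac2k\log m+1 .
\]
Now apply the Mixing Bound with $j=1$.\qed

\subsection{Point--Line Configurations}

We find a design inside a single cell of a polynomial partition. That near-extremal configurations are locally very dense is an idea going back to Solymosi~\cite{Sol06}; see also Katz and Silier~\cite{KS23}.

\begin{theorem}[Guth--Katz~\cite{GK15}]\label{thm:gk}
For any $N$ points in $\R^2$ and any integer $D\geq1$, there is a nonzero polynomial of degree at most $D$, with zero set $Z$, such that $\R^2\setminus Z$ is a disjoint union of $O(D^2)$ open cells, each containing $O(N/D^2)$ of the points.
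\end{theorem}

The upper bound in Theorem~\ref{thm:main} follows from the next lemma and Fact~\ref{fact:disc}, because $96\cdot3^5<2^{15}$.

\begin{lemma}\label{lem:st}
If the incidence matrix of at most $N$ points and $N$ lines in $\R^2$ has discrepancy $\gamma$, then there are $O(N^{4/3-\gamma^5/96})$ incidences.
\end{lemma}
\begin{proof}
Write the number of incidences as $J=N^{4/3}/L$. By the Szemer\'edi--Trotter theorem, $L\geq\Omega(1)$. We will show
\begin{equation}\label{eq:st}
J\leq O\big(\gamma^{-4}N^{4/3-\gamma^4/96}\big).
\end{equation}
This suffices. Multiplying~\eqref{eq:st} raised to the power $\gamma$ with $J\leq O(N^{4/3})$ raised to the power $1-\gamma$ gives the lemma, since $\gamma^{-4\gamma}=O(1)$.

Let $k\coloneqq\lceil48/\gamma^4\rceil$ and $D\coloneqq\lfloor J/(8kN)\rfloor$. If $D=0$, then $J<8kN$ and~\eqref{eq:st} holds. So assume $D\geq1$, which gives $D=\Theta(J/(kN))$ and $J\geq16N$. Apply Theorem~\ref{thm:gk}. Every cell contains at most $m\coloneqq\lfloor CN/D^2\rfloor$ points, for an absolute constant $C$. We discard three kinds of incidences.
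\begin{enumerate}[leftmargin=2em]
\item \emph{Incidences on $Z$.} At most $D$ lines are contained in $Z$, and every other line meets $Z$ in at most $D$ points. So there are at most $2DN\leq J/8$ such incidences.

\item \emph{Heavy incidences.} Call a line \emph{heavy} for a cell if it contains more than $2\sqrt m$ points of that cell. A cell has fewer than $\sqrt m$ heavy lines, since any $\lceil\sqrt m\rceil$ of them would cover more than $m$ points. Hence at least half of the cell's points on a heavy line lie on no other heavy line. The heavy lines of a cell thus have at most two incidences per point of the cell. In total this is at most $2N\leq J/8$.

\item \emph{Leftovers.} For each cell and each line that is not heavy for it, group the points of the cell on that line into disjoint $k$-element sets, leaving fewer than $k$ over. A line enters at most $D+1$ cells, so at most $N(D+1)k\leq J/4$ incidences are left over.
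\end{enumerate}
The $k$-element sets account for the remaining incidences, of which there are at least $J/2$. So the sets in some cell form a family $\cF$ with $|\cF|\geq\Omega(J/(kD^2))$. In particular $m\geq k$, and so $m=\Theta(N/D^2)=\Theta(k^2L^2N^{1/3})$.

Consider the submatrix whose rows are the points of this cell and whose columns are the lines that are not heavy for it. Two points lie on at most one line. So the Design Lemma applies with $s=2$, $t=1$, $\Delta=2\sqrt m$, and
\[
K=\Theta\Big(\frac{m^2}{k^2}\cdot\frac{kD^2}{J}\Big)=\Theta\Big(\frac{kN^4}{J^3}\Big)=\Theta(kL^3).
\]
Here $m/(K\Delta)=\Theta(N^{1/6}/L^2)$ and $m\leq O(N)$. We obtain
\[
\gamma^4\big(\tfrac16\log N-2\log L\big)\leq6\log L+2\log k+\tfrac4k\log N+O(1).
\]
Our choice of $k$ gives $4/k\leq\gamma^4/12$ and $2\log k\leq8\log(1/\gamma)+O(1)$. Using also $\log L\geq-O(1)$,
\[
\tfrac1{12}\gamma^4\log N\leq8\log L+8\log(1/\gamma)+O(1).
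\]
That is, $L\geq\Omega(\gamma N^{\gamma^4/96})$, which implies~\eqref{eq:st}.
\end{proof}

\subsection{Matrices Without All-Ones Submatrices}

We prove Corollary~\ref{cor:kst}. Constants may depend on $s$ and $t$, and we may assume that $N$ is large. Put $\gamma\coloneqq\disc(f)$ and write the number of 1-entries as $J=N^{2-1/s}/L$. Then $L\geq\Omega(1)$ by~\cite{KST54}. By Fact~\ref{fact:disc}, it suffices to show $L\geq\Omega(N^{\gamma^4/(6s^2)})$, so assume $L\leq N^{1/8}$.

Let $\Delta\coloneqq N^{1-1/(2s)}$. The numbers $d_y$ of 1-entries in the columns satisfy $\sum_y\binom{d_y}s\leq t\binom Ns$. Hence the columns with $d_y>\Delta$ contain $O(N^s/\Delta^{s-1})=O(N^{3/2-1/(2s)})$ 1-entries, which is at most $J/2$. Delete these columns.

Let $k\coloneqq\lfloor J/(4N)\rfloor\geq N^{1/4}$. Group the support of each remaining column into disjoint $k$-element sets, leaving fewer than $k$ rows over. At most $J/4$ entries are left over, so we get at least $J/(4k)\geq N$ sets. Any $s$ rows lie together in at most $t$ of them. The Design Lemma applies with $m=N$ and $K=\Theta(N^{s-1}/k^s)=\Theta(L^s)$, and gives
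\[
\gamma^4\big(\tfrac1{2s}\log N-s\log L\big)\leq2s\log L+O(1).
\]
Therefore $3s\log L\geq\frac{\gamma^4}{2s}\log N-O(1)$, as required.\qed

\subsection{Integer Equations}

We prove Theorem~\ref{thm:poly}; constants may depend on $Q$. If $Q$ has no mixed monomial, the problem is an instance of \textsc{Equality}. In general, the usual fingerprinting protocol~\cite{CLV19} costs $O(\log n)$. Indeed, a nonzero value of $y-Q(x,a)-b$ has $O(n)$ prime factors, so Alice can send her inputs modulo a random one of the first $O(n)$ primes.

For the lower bound we need to know that sums of polynomial values are well spread. We use Vinogradov's mean value theorem in the following classical form (see~\cite[\S5]{BDG16} for the best range of $s$). For every $e\geq1$ there is an $s$ such that the system
\begin{equation}\label{eq:vino}
\sum_{i=1}^s\big(a_i^l-a_{s+i}^l\big)=h_l\qquad(1\leq l\leq e)
\end{equation}
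with $h=0$ has $O(X^{2s-e(e+1)/2})$ solutions in $[X]^{2s}$. By Cauchy--Schwarz, the same bound holds for every $h$.

\begin{lemma}\label{lem:spread}
For every $e\geq1$ there is a $j$ with the following property. If $P_1,\ldots,P_j$ are integer polynomials of degree exactly $e$ and $\bm a_1,\ldots,\bm a_j$ are independent and uniform in $[X]$, then $\sum_iP_i(\bm a_i)$ takes each value with probability $O(X^{-e})$. The implied constant depends only on $e$.
\end{lemma}
\begin{proof}
Let $j\coloneqq2s$ and $S_P(\theta)\coloneqq\sum_{a\in[X]}\exp(2\pi\mathrm{i}\theta P(a))$. The integral $\int_0^1|S_P|^{2s}$ counts the solutions of $\sum_{i\leq s}(P(a_i)-P(a_{s+i}))=0$. Every such solution satisfies~\eqref{eq:vino} for some $h$. There are $O(X^{e(e-1)/2})$ possible values of $(h_1,\ldots,h_{e-1})$, and they determine $h_e$ when $P$ has degree exactly $e$. So the integral is $O(X^{2s-e})$. By Fourier inversion and H\"older's inequality, the probability in question is at most $X^{-j}\int_0^1\prod_i|S_{P_i}|\leq O(X^{-e})$.
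\end{proof}

Suppose $Q$ has a mixed monomial. Restrict $x$ to the multiples of one integer vector, and $a$ to the multiples of another. For a suitable choice of these vectors, the resulting polynomial in two variables still has a mixed monomial. Next, absorb the unmixed monomials into $y$ and $b$. These steps change the input length by a constant factor. So we may assume that $x$ and $a$ are single variables and that every monomial of $Q\neq0$ is mixed. Let $e\geq1$ be the degree of $Q$ in $a$, and let $q(x)$ be the coefficient of $a^e$. Then $q$ is not constant. Take $j$ from Lemma~\ref{lem:spread}.

Let $X\coloneqq2^n$. Choose an integer $\Lambda=n^{O(1)}X^e$ that bounds $|Q|$ on $[n]\times[X]$, and let $M\coloneqq n\Lambda$. Let $\mu$ pick $(x,a,b)\in[n]\times[X]\times[M]$ uniformly and set $y\coloneqq Q(x,a)+b$. All inputs have $O(n)$ bits, and at most $m\coloneqq3nM$ rows $(x,y)$ occur. Every row has probability at most $1/(nM)$, and every column has $n$ 1-entries among these rows. So $p\leq1/M$.

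Call a row $(x,y)$ \emph{interior} if $\Lambda<y\leq M-\Lambda$. From an interior row, the walk moves to
\[
\big(\bm x',\;y+Q(\bm x',\bm a)-Q(x,\bm a)\big),\qquad\text{with $\bm x'\in[n]$ and $\bm a\in[X]$ independent and uniform.}
\]
Let $G$ be the event that the first $j+1$ rows of the walk are interior and that $q(x)\neq q(x')$ in each of its first $j$ steps. A row fails to be interior with probability at most $4/n$, and $q(x)=q(x')$ has probability $O(1/n)$. So $\P[G]\geq1-O(1/n)$.

Whenever $q(x)\neq q(x')$, the polynomial $Q(x',\cdot)-Q(x,\cdot)$ has degree exactly $e$. Condition on the starting row and on all the $x$-coordinates, and apply Lemma~\ref{lem:spread}. We find that $G$ holds and the walk has a given pair of endpoints with probability $O(1/(MX^e))\leq n^{O(1)}/m^2$. Since $\log m=O(n)$, Fact~\ref{fact:flat} shows that the endpoints have mutual information $O(\log n)$. As $\log(1/p)\geq n$, the Mixing Bound gives complexity $\Omega(\log n)$.\qed

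\section{Matching Configurations}\label{sec:upper}

It remains to prove the lower bound on $\Inc_c(N)$. As in Goh and Hatami~\cite{GH26}, who draw on the sum--product construction of Bloom, Sawin, Schildkraut, and Zhelezov, we use a grid of algebraic integers in a totally real field of small discriminant. To get within $N^\epsilon$ of the Szemer\'edi--Trotter bound at cost only $O(\log(1/\epsilon))$, we also require the field to have many prime ideals of small norm.

\subsection{Fields With Many Small Primes}

The following lemma is an instance of the tower-cutting method of Hajir, Maire, and Ramakrishna~\cite{HMR21}. The \emph{root discriminant} of a number field $F$ of degree $k$ is $|\mathrm{Disc}\,F|^{1/k}$.

\begin{lemma}\label{lem:tower}
For every sufficiently large $t$ there is a set $S$ of $t$ primes, all at most $t^2$, with the following property. For every power of two $k$, there is a totally real Galois number field of degree $k$ and root discriminant $t^{O(\sqrt t)}$ in which each prime of $S$ is unramified with residue degree at most~$2$.
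\end{lemma}
\begin{proof}
Let $d\coloneqq\lceil2\sqrt t\rceil+4$. Let $S_1$ consist of the first $d$ primes that are $1$ modulo $4$, and let $S$ consist of the first $t$ primes that are $3$ modulo $4$. For large $t$, all of them are at most $t^2$.

Let $\Gamma$ be the Galois group of the maximal totally real pro-2 extension of $\Q$ that is unramified outside $S_1$. Its quadratic subfields are generated by square roots of products of primes in $S_1$, so $\Gamma$ has generator rank $d$. By Shafarevich's bound, it has relation rank at most $d+1$~\cite[Ch.~11]{Koch02}.

Let $\Gamma'$ be the quotient of $\Gamma$ by the closed normal subgroup generated by the squares of the Frobenius elements at the primes of $S$. Squares lie in the Frattini subgroup. So $\Gamma'$ still has generator rank $d$, and it has relation rank at most $d+1+t\leq d^2/4$. By the Golod--Shafarevich theorem~\cite[Ch.~7]{Koch02}, a nontrivial finite 2-group of generator rank $d$ has relation rank greater than $d^2/4$. Hence $\Gamma'$ is infinite, and it has a quotient of order $k$ for every power of two $k$.

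In the corresponding field, the Frobenius element at each prime of $S$ has order at most~2. Only the primes of $S_1$ ramify. They are odd, so they ramify tamely, and the root discriminant is at most $\prod_{q\in S_1}q\leq t^{2d}$.
\end{proof}

\subsection{The Grid and Its Protocol}

Given a large $c$, let $t\coloneqq\lfloor2^{c/9}\rfloor$ and take $S$ from Lemma~\ref{lem:tower}. We may assume $N\geq15$. Let $k$ be the least power of two with $\log N\leq kt/3$. Take the field $F\subseteq\R$ of degree $k$ from the lemma, and let $\delta$ be its root discriminant. Define $X$ by $N=(15X^3)^k$. If $k\geq2$, then $\log N>kt/6$. So in all cases
\begin{equation}\label{eq:X}
X\geq1\qquad\text{and}\qquad4X^2\leq15X^3\leq2^{t/3}.
\end{equation}

Let $B(Y)$ be the set of algebraic integers of $F$ whose conjugates all lie in $[-Y,Y]$. Then
\begin{equation}\label{eq:box}
\big(Y/\sqrt\delta\big)^k\leq|B(Y)|\leq(2Y+1)^k .
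\end{equation}
To see this, embed the ring of integers in $\R^k$ as a lattice of covolume $\delta^{k/2}$. Some translate of $[0,Y]^k$ contains at least $(Y/\sqrt\delta)^k$ lattice points, and subtracting one of them from all of them proves the lower bound. A nonzero algebraic integer has a conjugate of absolute value at least~1. So the open unit cubes centred at lattice points are disjoint, which proves the upper bound.

\paragraph{Counting incidences.}
Take the points $(x,y)\in B(X)\times B(2X^2)$ and the lines $y=ax+b$ with $(a,b)\in B(X)\times B(X^2)$. By~\eqref{eq:box}, there are at most $(15X^3)^k=N$ of each. Every line contains a point above every $x\in B(X)$. So the number of incidences is
\[
|B(X)|^2\,|B(X^2)|\;\geq\;\frac{X^{4k}}{\delta^{3k/2}}\;\geq\;\frac{N^{4/3}}{(40\,\delta^{3/2})^k}.
\]
If $k=1$, then $F=\Q$ and the denominator is $40$. If $k\geq2$, then $k<6\log N/t$ and $\log\delta=O(\sqrt t\log t)$. The denominator is then $N^{O(\log t/\sqrt t)}$, which is at most $N^{2^{-c/30}}$ for large $c$.

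\paragraph{The protocol.}
The players pick a uniformly random prime $q\in S$ and a uniformly random prime ideal $\mathfrak q$ of $F$ above $q$. Alice sends $x$ and $y$ modulo $\mathfrak q$, and Bob announces whether $y\equiv ax+b$ modulo $\mathfrak q$. The residue field has at most $q^2\leq t^4$ elements, so the cost is at most $8\log t+3\leq c$.

Incident pairs are always accepted. Otherwise $z\coloneqq y-ax-b$ is a nonzero element of $B(4X^2)$, so $1\leq|\Nm(z)|\leq(4X^2)^k$. Let $\alpha_q$ be the fraction of the prime ideals above $q$ that divide $z$. These ideals all have the same norm, and the product of their norms is $q^k$. Hence $\prod_{q\in S}q^{\alpha_qk}$ divides $\Nm(z)$. By~\eqref{eq:X}, the error probability is
\[
\frac1t\sum_{q\in S}\alpha_q\;\leq\;\frac1t\sum_{q\in S}\alpha_q\log q\;\leq\;\frac{\log(4X^2)}{t}\;\leq\;\frac13 .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

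\end{document}
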